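\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,enumerate,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\gg}{\mathfrak{g}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\kk}{\mathfrak{k}}
\renewcommand{\ll}{\mathfrak{l}}
\newcommand{\mm}{\mathfrak{m}}
\renewcommand{\aa}{\mathfrak{a}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\renewcommand{\sl}{\mathfrak{sl}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\A}{\mathrm{A}}
\newcommand{\NN}{\mathrm{N}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\PP}{\mathrm{P}}
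\renewcommand{\L}{\mathrm{L}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\inte}{\operatorname{int}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\title[The Toda flow on arbitrary adjoint orbits]{Diagonalization of the Toda flow on arbitrary adjoint orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the adjoint orbits of a real semisimple Lie algebra on which the non-periodic Toda vector field can be linearized. Every semisimple orbit has a finite real analytic atlas whose charts map onto vector spaces and split the vector field into multiples of Euler and rotational fields. No regularity or reality condition on the spectrum is needed. On every other orbit, the flow is not topologically conjugate to a linear flow near any equilibrium. We also decide for which orbits the charts can have dense domains.
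\end{abstract}

\maketitle

\section{Introduction}

In Flaschka's variables \cite{F}, the equations of the non-periodic Toda lattice \cite{T} take a Lax form that is meaningful in any real semisimple Lie algebra $\gg$. Let $\G$ be the (connected) adjoint group of $\gg$. Fix a Cartan involution $\theta$, with eigenspaces $\kk$ and $\pp$, and an Iwasawa factorization $\G=\K\A\NN$. Put $\U=\A\NN$ and $\L=\theta(\NN)$, and denote Lie algebras by the corresponding gothic letters. The Toda vector field is
\begin{equation}\label{eq:Toda}
X'=[X,\pi_\kk X],\qquad \mathrm{I}=\pi_\kk+\pi_\uu,\qquad X\in\gg .
\end{equation}
It is tangent to each adjoint orbit $\cO\subset\gg$. For traceless matrices the orbits are conjugacy classes, $\kk$ consists of skew-Hermitian matrices, $\uu$ of upper triangular matrices with real diagonal, and $\ll$ of strictly lower triangular matrices.

Moser \cite{Mo} integrated \eqref{eq:Toda} on Jacobi matrices by means of norming constants. Charts that contain equilibria and make the flow linear were later found for tridiagonal matrices \cite{LST}, for $\K$ orbits of maximal dimension in $\pp$ \cite{MT1}, and for real matrices with simple real spectrum \cite{LMST}. Mart\'inez Torres and Tomei \cite{MT2} constructed such charts on the \emph{regular} semisimple orbits of a complex semisimple Lie algebra, and on the regular \emph{maximally non-compact} orbits of its real forms. In \cite{MT3} they allowed repeated eigenvalues for real symmetric matrices, and for their complex and quaternionic analogs. These results do not cover, for instance, non-normal matrices with a repeated eigenvalue, real conjugacy classes with non-real eigenvalues, or matrices with Jordan blocks.

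\medskip

Our main result settles the linearization problem for all orbits. Recall that $X\in\gg$ is semisimple if $\ad X$ is diagonalizable over $\C$. We call a linear vector field {\bf diagonal} if it is a direct sum of multiples of the Euler field on $\R$ and of the rotational field on $\C$.

\begin{theorem}\label{thm:main}
Let $\cO$ be an adjoint orbit of a real semisimple Lie algebra. The following are equivalent.
\begin{enumerate}[(i)]
\item $\cO$ is semisimple.
\item $\cO$ has a finite real analytic atlas, each of whose charts maps onto a vector space and takes the Toda vector field to a diagonal linear vector field.
\item Near at least one equilibrium, the Toda flow on $\cO$ is topologically conjugate to a linear flow.
\end{enumerate}
\end{theorem}

The linear vector fields are explicit. A subscript in $\gg$ will denote a centralizer, as in $\G_H$, $\K_H$ or $\kk_H$. We say that $\Lambda\in\gg$ is {\bf adapted} if
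\[\Lambda=E+H,\qquad E\in\kk,\quad H\in\aa,\quad [E,H]=0.\]
Every semisimple orbit $\cO$ has adapted points. We let $r(\cO)$ be the number of connected components of the $\G_H$ orbit of $\Lambda$. This is the set of points of $\cO$ with hyperbolic part $H$, so $r(\cO)$ does not depend on $\Lambda$.

\begin{theorem}\label{thm:charts}
Let $\cO$ be a semisimple orbit. Around any adapted point $\Lambda=E+H$ of $\cO$ there are real analytic coordinates $(Y,Z,W)$ with image
\[(\pp\cap[\Lambda,\gg])\times[H,\ll]\times[E,\kk_H]\]
in which the Toda vector field reads
\begin{equation}\label{eq:linear}
(Y',Z',W')=([Y,E],\,[Z,-H],\,0).
\end{equation}
Finitely many of these charts cover $\cO$. Moreover:
\begin{enumerate}[(i)]
\item Each chart is one of $r(\cO)$ charts whose domains are disjoint and have dense union.
\item If $r(\cO)>1$, then $\cO$ has no atlas as in Theorem \ref{thm:main}(ii) with dense domains, even if the charts are only required to be homeomorphisms conjugating the flows.
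\item If $\cO$ meets the centralizer $\mm\oplus\aa$ of $\aa$, then $r(\cO)=1$, so each domain is dense.
\end{enumerate}
\end{theorem}

Item (iii) applies to all the orbits considered in \cite{MT2}. The $Y$ evolution in \eqref{eq:linear} has a skew-symmetric generator, so it is always diagonal; for real forms, diagonality was left open there. The next statement removes the regularity hypothesis from the main theorems of \cite{MT2} and \cite{MT1}, and thereby extends the diagonalization theorem of \cite{MT3} to all real flag manifolds.

\begin{corollary}\label{cor:nonregular}
\begin{enumerate}[(i)]
\item Let $\gg$ be complex, let $\hh=i\aa\oplus\aa$, and let $\cO$ be any semisimple orbit. Around each $\Lambda=E+H\in\cO\cap\hh$ there are coordinates with dense domain and image $[\Lambda,\ll]\times[\Lambda,\ll]$ in which $(Y',Z')=([Y,E],[Z,-H])$. Their domains cover $\cO$.
\item Let $\gg$ be any real semisimple Lie algebra, and let $\mathcal{F}\subset\pp$ be any $\K$ orbit. Around each $H\in\mathcal{F}\cap\aa$ there are coordinates on $\mathcal{F}$ with dense domain and image $[H,\ll]$ in which $Z'=[Z,-H]$. Their domains cover $\mathcal{F}$.
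\end{enumerate}
\end{corollary}

The obstruction to density already appears for real matrices.

\begin{corollary}\label{cor:real}
The Toda vector field on an $\mathrm{SL}_n(\R)$ conjugacy class $\cO\subset\sl_n(\R)$ has a diagonalizing atlas if and only if the matrices in $\cO$ are diagonalizable over $\C$. In that case, let $m$ be the number of distinct real parts of eigenvalues that are not themselves eigenvalues. Then $r(\cO)=2^m$ if there is a real eigenvalue, and $r(\cO)=2^{m-1}$ otherwise.
\end{corollary}

\medskip

The charts come from a factorization of $\G$ in which the compact factor is a centralizer (Theorem \ref{thm:factorization}). The idea of using such a factorization is due to \cite{MT3}, where it is obtained for the special linear groups by a column by column algorithm. That paper also reports a counterexample, due to Q.~Gu, in its discussion of the Lie theoretic setting. We use a different triangular factor, valid for every group. We choose the compact factor by maximizing a generalized principal minor, and then stretch the resulting slice onto a vector space.

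The dynamics of translations on flag manifolds underlies all of our arguments. It goes back to Duistermaat, Kolk and Varadarajan \cite{DKV}. Equivariant linearizations in a neighborhood of the fixed components were built by Patr\~ao, San Martin and Seco \cite{PSS}, and the role of the Jordan decomposition was studied in \cite{FPS}.

\section{The Toda flow as a translation}\label{sec:translation}

In this section we fix notation, lift the Toda flow to a product of two homogeneous spaces, and describe its equilibria. The structure theory that we use without comment can be found in \cite[Chapters VI and VII]{Kn}.

\medskip

We write $X^g$ for $\operatorname{Ad}(g)X$, and a superscript $\circ$ for an identity component. We give $\gg$ the inner product $-B(X,\theta Y)$, where $B$ is the Killing form. Then $\K$ acts by isometries and $\A$ by symmetric operators. Let $\M$ be the centralizer of $\aa$ in $\K$, let $\PP=\M\U$, and let $x_0=e\U\in\G/\U$. The map $k\mapsto kx_0$ identifies $\K$ with $\G/\U$, on which we fix a $\K$-invariant metric.

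For $S\in\aa$, the reductive group $\G_S$ has Iwasawa factorization $\K_S\U_S$, and its roots are the roots that vanish on $S$. Let $\NN_S^-$ integrate the sum of the eigenspaces of $\ad S$ with negative eigenvalue. The Bruhat decomposition has the following two consequences.
\begin{enumerate}[(B1)]
\item The map $(m,l)\mapsto mlx_0$ is a diffeomorphism from $\M\times\L$ onto an open dense subset of $\G/\U$.
\item $\G/\U=\bigcup_w\NN_S^-\K_Swx_0$, where $w$ runs over the normalizer of $\aa$ in $\K$. The sets $\K_Swx_0=\G_Swx_0$ form a finite family of compact $\G_S$ orbits, and $e^{tS}$ fixes them pointwise.
\end{enumerate}

The group $\G$ acts freely and transitively on $\G/\K\times\G/\U$. Hence, for $\Lambda\in\cO$, we may define
\[\Pi=\Pi_\Lambda:\G/\K\times\G/\U\to\cO,\qquad \Pi(g\K,g\U)=\Lambda^{g^{-1}}.\]
This is the quotient map for the diagonal action of $\G_\Lambda$. A change of base point has the effect
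\begin{equation}\label{eq:base}
\Pi_{\Lambda^{g^{-1}}}(p,x)=\Pi_\Lambda(gp,gx).
\end{equation}
The two factors correspond to the two rulings in \cite{MT2}. The next lemma restates a formula of Symes \cite{Sy}.

\begin{lemma}\label{lem:lift}
The Toda trajectory that starts at $\Pi(p,x)$ is $t\mapsto\Pi(p,e^{t\Lambda}x)$.
\end{lemma}

\begin{proof}
Let $(p,x)=(g\K,g\U)$ and $X=\Lambda^{g^{-1}}$, and factor $e^{tX}=k(t)u(t)$. Differentiation gives $X^{k^{-1}}=k^{-1}k'+u'u^{-1}$, so $X^{k(t)^{-1}}=\Lambda^{(gk(t))^{-1}}$ solves \eqref{eq:Toda}. Now $gk(t)\K=p$ and $gk(t)\U=ge^{tX}\U=e^{t\Lambda}x$.
\end{proof}

We write $\Lambda=E+H+J$ for the real Jordan decomposition into commuting elliptic, hyperbolic and nilpotent parts. The orbit is semisimple exactly when $J=0$.

\begin{lemma}\label{lem:equilibria}
\begin{enumerate}[(i)]
\item $\Pi(p,x)$ is an equilibrium if and only if, for all $t$, the element $e^{tE}$ fixes $p$, and both $e^{tH}$ and $e^{tJ}$ fix $x$.
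\item Every orbit contains equilibria. Each equilibrium has the form $\Pi_\Lambda(p_0,x_0)$ for some $\Lambda$ with $H\in\aa$ and $J\in\nn_H$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:base} we may assume in (i) that $(p,x)=(e\K,x_0)$. The point $\Lambda$ is an equilibrium if and only if $\pi_\kk\Lambda$ and $\pi_\uu\Lambda$ commute. Elements of $\kk$ are elliptic. Every element of $\uu$ is conjugate under $\NN$ to some $H_1+J_1$ with $H_1\in\aa$ and $J_1\in\nn_{H_1}$, as one sees by removing root components in order of height. By uniqueness of the Jordan decomposition, the two projections commute if and only if $E\in\kk$ and $H,J\in\uu$. This proves (i), and conjugation by $\NN$ gives the second assertion in (ii).

In any orbit we can conjugate $H$ into $\aa$, and then use $\G_H$ to conjugate $J$ into $\nn_H$. The relatively compact group $e^{\R E}$ fixes some $p_0\in\G/\K$. By (i), $\Pi(p_0,x_0)$ is an equilibrium.
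\end{proof}

\section{The case of semisimple orbits}\label{sec:semisimple}

In this section we prove Theorem \ref{thm:charts} and Corollary \ref{cor:nonregular}. We first establish a factorization in $\G$, and then derive the coordinates from it.

\subsection{A factorization adapted to a centralizer}

\begin{theorem}\label{thm:factorization}
For each $S\in\aa$ there is a real analytic map $\varsigma:[S,\ll]\to\L$, with $\varsigma(0)=e$, that has the following properties.
\begin{enumerate}[(i)]
\item $\varsigma(Z^b)=b\,\varsigma(Z)\,b^{-1}$ for every $b\in\A$ that is central in $\G_S$.
\item The map $(k,Z,u)\mapsto k\,\varsigma(Z)\,u$ is a real analytic diffeomorphism from $\K_S\times[S,\ll]\times\U$ onto an open dense subset of $\G$.
\end{enumerate}
\end{theorem}

The case $S=0$ is the Iwasawa factorization, and the case of regular $S$ is (B1). For the proof we may assume that $[S,\ll]\neq0$.

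\medskip

Let $V=\bigwedge^{\dim\nn}\gg$, with the induced inner product, and let $\omega$ be a unit vector in $\bigwedge^{\dim\nn}\nn$. The stabilizer of the line $\R\omega$ is $\PP$. The group $\NN$ fixes $\omega$, the group $\M$ acts on it by signs, and $\A$ acts on it by a positive character $\chi$. This is the highest weight of $\A$ on $V$, and it has multiplicity one. The map $Y\mapsto Y\omega$ is injective on $\ll$. By the Bruhat decomposition,
\begin{equation}\label{eq:minor}
\langle g\omega,\omega\rangle\neq0\iff g\in\L\M\U,\qquad\text{and}\qquad \langle l\omega,\omega\rangle=1\ \text{ for } l\in\L.
\end{equation}

Fix $H_0\in\aa$ on which all positive roots are positive, and set $a_s=\exp(sH_0)$. We use the same symbol $\delta_s$ for conjugation by $a_s$ on $\ll$ and on $\L$, and for the symmetric operator $\chi(a_s)^{-1}a_s$ on $V$. For $s>0$, it strictly contracts $\ll$ and $\omega^\perp$, and it fixes $\omega$.

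Define $\psi:\L\to\ll$ by requiring that $\psi(l)\omega$ be the orthogonal projection of $l\omega$ onto $\ll\omega$. This map commutes with conjugation by $\A$, and its differential at $e$ is the identity. Since $\delta_s$ moves any compact set into any neighborhood of the origin, $\psi$ is a global real analytic diffeomorphism. Let $\sigma:\ll\to\L$ be its inverse.

Let $V_S$ be the span of $\K_S\omega$. It is invariant under $\G_S=\K_S\U_S$, so there is an $\A$-invariant orthogonal decomposition
\[V_S=\R\omega\oplus\ll_S\omega\oplus V',\qquad \ll_S\omega=\kk_S\omega .\]
The subspaces $\ll_S\omega$ and $[S,\ll]\omega$ are orthogonal, because they have no weight in common. Thus, for $l\in\L$,
\begin{equation}\label{eq:critical}
l\omega\perp\kk_S\omega\iff l\in\sigma([S,\ll]).
\end{equation}
For $Z\in[S,\ll]$, the projection of $\sigma(Z)\omega$ onto $V_S$ is therefore $\omega+q(Z)$, with $q(Z)\in V'$. If $b\in\A$ is central in $\G_S$, then it acts on $V_S$ as the scalar $\chi(b)$. Hence
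\begin{equation}\label{eq:q}
q(\delta_sZ)=\delta_sq(Z),\qquad q(Z^b)=q(Z).
\end{equation}

We introduce the convex set
\[\cB=\{v\in V'\,|\ |\langle\omega+v,k\omega\rangle|\le1\ \text{ for all }k\in\K_S\}.\]
It contains $0$, and it is compact because $\K_S\omega$ spans $V_S$. Interiors will be taken in $V'$.

\begin{lemma}\label{lem:convex}
For $s>0$ we have $\delta_s\cB\subset\inte\cB$. For $v\in\inte\cB$, the function $k\M\mapsto\langle\omega+v,k\omega\rangle^2$ on $\K_S/\M$ attains its maximum only at $e\M$, and this maximum is nondegenerate.
\end{lemma}

\begin{proof}
The map $k\M\mapsto\R k\omega$ embeds $\K_S/\M$ in the projective space of $V_S$, and the tangent space at $\R\omega$ is given by $\ll_S\omega$. Therefore $\eta(k)=1-\langle k\omega,\omega\rangle^2$ is comparable to the square of the distance from $k\M$ to $e\M$. For the same reason, the $V'$ component of $k\omega$ has norm at most $c_0\,\eta(k)$, for some constant $c_0$.

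Let $s>0$ and $k\in\K_S$. The Iwasawa factorization of $a_sk$ in $\G_S$ gives $\delta_sk\omega=\|\delta_sk\omega\|\,k'\omega$, with $k'\in\K_S$. Since $\delta_s$ strictly contracts $\omega^\perp$, we have $\|\delta_sk\omega\|\le1-c_s\,\eta(k)$, where $c_s>0$ is independent of $k$. So for $v\in\cB$,
\begin{equation}\label{eq:margin}
|\langle\omega+\delta_sv,k\omega\rangle|=|\langle\omega+v,\delta_sk\omega\rangle|\le1-c_s\,\eta(k).
\end{equation}
It follows that $\delta_sv+v'\in\cB$ for all $v'\in V'$ with $c_0\|v'\|\le c_s$. This proves the first assertion. Any point of $\inte\cB$ belongs to $\delta_s\cB$ for some small $s>0$, so \eqref{eq:margin} also proves the second.
\end{proof}

The set $\Omega=q^{-1}(\inte\cB)\subset[S,\ll]$ is an open neighborhood of $0$. By \eqref{eq:q} it is invariant under the elements $b\in\A$ that are central in $\G_S$.

\begin{lemma}\label{lem:slice}
The map $\mu:\K_S\times\Omega\to\G/\U$, $\mu(k,Z)=k\sigma(Z)x_0$, is a real analytic diffeomorphism onto an open dense subset.
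\end{lemma}

\begin{proof}
To $x=g\U$ we attach the function
\[f_x:\K_S/\M\to\R,\qquad f_x(k\M)=\frac{\langle g\omega,k\omega\rangle^2}{\|g\omega\|^2}.\]
By Lemma \ref{lem:convex}, $k\M$ is the only maximum point of $f_{\mu(k,Z)}$, and it is nondegenerate. Hence $\mu(k,Z)=\mu(e,Z')$ implies $k\in\M$, and then (B1) gives $k=e$ and $Z=Z'$. Since $\mu$ is $\K_S$-equivariant, it is injective.

Suppose that $(\xi,\dot Z)$ is in the kernel of $d\mu$ at $(e,Z)$. Differentiating the identity $df_{\mu(k,Z)}(k\M)=0$ in this direction, we find that the Hessian of $f_{\mu(e,Z)}$ annihilates the class of $\xi$ in $\kk_S/\mm$. Thus $\xi\in\mm$, and (B1) gives $(\xi,\dot Z)=0$. Source and target both have dimension $\dim\mm+\dim\ll$, so $\mu$ is a diffeomorphism onto an open set.

Finally, let $x$ be in the dense set $\M\L x_0$, so that $f_x$ is not identically zero. Let $k\M$ be a maximum point of $f_x$. By \eqref{eq:minor} we can choose the representative $k$ so that $x=klx_0$ with $l\in\L$. Then $f_{lx_0}$ is maximal at $e\M$. Since this is a critical point, \eqref{eq:critical} gives $l=\sigma(Z)$ with $Z\in[S,\ll]$. Since it is a maximum, $q(Z)\in\cB$. By Lemma \ref{lem:convex}, $\delta_sZ\in\Omega$ for $s>0$, and $x=\lim_{s\to0^+}\mu(k,\delta_sZ)$.
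\end{proof}

\begin{example}\label{ex:sl3}
Let $\gg=\sl_3(\R)$ and $S=\operatorname{diag}(1,-2,1)$. Here $\langle g\omega,\omega\rangle$ is the square of the product of the first two leading principal minors of $g$. The space $\K_S/\M$ is represented by the rotations $k_\phi$ of the first and third coordinates. For $l\in\L$ with entries $l_{21}=x$, $l_{32}=y$ and $l_{31}=z$, we get
\[\langle l\omega,k_\phi\omega\rangle=(\cos\phi+z\sin\phi)^2\,(\cos\phi+(z-xy)\sin\phi)^2.\]
The point $\phi=0$ is critical when $z=xy/2$, and this equation describes $\sigma([S,\ll])$. There the function equals $(\cos^2\phi-\tfrac14x^2y^2\sin^2\phi)^2$, so $\Omega=\{|xy|<2\}$. For $|xy|>2$ the maximum moves to $\phi=\pi/2$. Thus the restriction to $\Omega$ in Lemma \ref{lem:slice} is needed.
\end{example}

It remains to stretch $\Omega$ onto the whole of $[S,\ll]$. We do this with the universal barrier of a convex body, a tool from convex optimization \cite{NN}.

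\begin{lemma}\label{lem:stretch}
There is a real analytic diffeomorphism $\Theta:\Omega\to[S,\ll]$ that fixes $0$ and commutes with every $b\in\A$ that is central in $\G_S$.
\end{lemma}

\begin{proof}
If $V'=0$, then $\Omega=[S,\ll]$ and we take the identity. Otherwise let $d=\dim V'$. By Lemma \ref{lem:convex}, $0\in\inte\cB$. Hence the polar set
\[\cB^*=\{y\in V'\,|\ \langle v,y\rangle\le1\ \text{ for all }v\in\cB\}\]
is compact and convex, with non-empty interior. The function
\[\beta(v)=\int_{\cB^*}(1-\langle v,y\rangle)^{-d-1}\,dy\]
is positive and real analytic on $\inte\cB$.

We need two properties of $\beta$. First, $\beta$ tends to infinity at $\partial\cB$. Indeed, for $v_0\in\partial\cB$ choose $y_0\in\cB^*$ with $\langle v_0,y_0\rangle=1$. For $0<\epsilon<1$, the subset $y_0+\epsilon(\cB^*-y_0)$ of $\cB^*$ has volume proportional to $\epsilon^d$, and on it $1-\langle v_0,y\rangle=O(\epsilon)$. So the integral diverges at $v_0$, and Fatou's lemma applies.

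Second, write $\det(\delta_s|_{V'})=e^{-cs}$, with $c>0$. For $s\ge0$ we have $\delta_s\cB^*\subset\cB^*$, because $\delta_s$ is symmetric and $\delta_s\cB\subset\cB$. A change of variables gives $\beta(\delta_sv)\le e^{cs}\beta(v)$. Therefore $\tau=\tfrac1{2c}\log(\beta\circ q)$ satisfies
\begin{equation}\label{eq:slope}
\frac{d}{ds}\,\tau(\delta_sZ)\le\frac12\qquad\text{whenever }\delta_sZ\in\Omega.
\end{equation}

Set $\Theta(Z)=\delta_{-\tau(Z)}Z$. By \eqref{eq:q} it commutes with the required elements $b$. For $Z\ne0$, the set of $s$ with $\delta_sZ\in\Omega$ is an interval $(s_0,\infty)$, where $s_0\ge-\infty$. On this interval
\[\Theta(\delta_sZ)=\delta_{h(s)}Z,\qquad h(s)=s-\tau(\delta_sZ),\qquad h'\ge\tfrac12.\]
If $s_0$ is finite, then $q(\delta_{s_0}Z)\in\partial\cB$, so $h(s)\to-\infty$ as $s\to s_0$. In all cases $h$ is a bijection onto $\R$. Thus $\Theta$ maps the part of each orbit of $\delta$ that lies in $\Omega$ bijectively onto the entire orbit. Its differential is
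\[d\Theta_Z(\dot Z)=\delta_{-\tau(Z)}\bigl(\dot Z-d\tau_Z(\dot Z)\,[H_0,Z]\bigr).\]
This is invertible, since $d\tau_Z([H_0,Z])\neq1$ by \eqref{eq:slope}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:factorization}]
Take $\varsigma=\sigma\circ\Theta^{-1}$. Item (i) follows from the equivariance of $\sigma$ and $\Theta$. Item (ii) is Lemma \ref{lem:slice}, pulled back by the principal bundle $\G\to\G/\U$.
\end{proof}

\subsection{Coordinates and diagonalization of the Toda vector field}

Let $\cO$ be a semisimple orbit. Its points lie in Cartan subalgebras, and every Cartan subalgebra is conjugate to a $\theta$-stable one. After a further conjugation by $\K$ we obtain an adapted point $\Lambda=E+H$. We may even arrange that $\alpha(H)\ge0$ for all positive roots $\alpha$.

Fix any adapted $\Lambda\in\cO$, and an element $S\in\aa$ such that
\[\G_\Lambda\subset\G_S\subset\G_H.\]
The choice $S=H$ is always allowed. Note that $E\in\kk_S$, that $\K_\Lambda$ is the centralizer of $E$ in $\K_S$, and that $e^{tH}$ is central in $\G_S$. Besides the map $\varsigma$ attached to $S$, we use two classical constructions.

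\medskip

The first concerns the factor $\G/\K$. The group $\G_\Lambda=\G_E\cap\G_H$ is $\theta$-stable and equals $\exp(\pp_\Lambda)\K_\Lambda$. The orthogonal complement of $\pp_\Lambda$ in $\pp$ is $\qq=\pp\cap[\Lambda,\gg]$. Mostow's decomposition \cite{Mos} states that
\[\G_\Lambda\times_{\K_\Lambda}\qq\to\G/\K,\qquad[z,Y]\mapsto z\exp(Y)\K,\]
is a real analytic diffeomorphism. Consequently the map
\begin{equation}\label{eq:Mostow}
\qq\times\G/\U\to\cO,\qquad(Y,x)\mapsto\Pi(\exp(Y)\K,x),
\end{equation}
is the quotient by the free action $z\cdot(Y,x)=(Y^z,zx)$ of $\K_\Lambda$.

The second concerns $\K_S$. The adjoint orbit of $E$ under the compact connected group $\K_S^\circ$ is a complex flag manifold. Its big cell is open and dense. It is parametrized by a nilpotent Lie algebra, of the same real dimension as $[E,\kk_S]$, and the Iwasawa projection of the complexification of $\K_S^\circ$ lifts it to $\K_S^\circ$. After inversion, this gives a real analytic map $\gamma:[E,\kk_S]\to\K_S^\circ$, with $\gamma(0)=e$, such that
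\begin{equation}\label{eq:cell}
\K_\Lambda\times[E,\kk_S]\to\K_\Lambda\K_S^\circ,\qquad(z,W)\mapsto z\gamma(W),
\end{equation}
is a diffeomorphism onto an open dense subset.

\begin{proposition}\label{pro:charts}
The map
\[\Phi:\qq\times[S,\ll]\times[E,\kk_S]\to\cO,\qquad\Phi(Y,Z,W)=\Pi\bigl(\exp(Y)\K,\ \gamma(W)\varsigma(Z)x_0\bigr),\]
has the following properties.
\begin{enumerate}[(i)]
\item It is a real analytic diffeomorphism onto an open set $\cU_\Lambda$, and $\Phi(0)=\Lambda$.
\item It takes the diagonal linear vector field \eqref{eq:linear} to the Toda vector field.
\item Let $k_1=e,k_2,\dots,k_r\in\K_S$ represent the connected components of $\K_\Lambda\backslash\K_S$. Then the domains of the charts centered at the points $\Lambda^{k_i^{-1}}$ are disjoint and have dense union.
\item The orbit $\cO$ is covered by finitely many charts centered at points $\Lambda^{(kw)^{-1}}$, where $k\in\K_S$, the element $w\in\K$ normalizes $\aa$, and $S$ is replaced by $S^{w^{-1}}$.
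\end{enumerate}
\end{proposition}

\begin{proof}
Let $\cD_S=\K_S\,\varsigma([S,\ll])\,x_0\subset\G/\U$. By Theorem \ref{thm:factorization} and \eqref{eq:Mostow}, the set
\begin{equation}\label{eq:V}
\cV_\Lambda=\Pi(\exp(\qq)\K\times\cD_S)\cong\bigl(\K_\Lambda\backslash(\qq\times\K_S)\bigr)\times[S,\ll]
\end{equation}
is open and dense in $\cO$. It is a vector bundle over the compact manifold $\K_\Lambda\backslash\K_S$. By \eqref{eq:cell}, $\Phi$ trivializes this bundle over an open cell. This proves (i).

Since $e^{tH}$ is central in $\G_S$, we have
\[e^{t\Lambda}\gamma(W)\varsigma(Z)x_0=e^{tE}\gamma(W)\varsigma\bigl(Z^{\exp(tH)}\bigr)x_0.\]
Acting with $e^{-tE}\in\K_\Lambda$ and using Lemma \ref{lem:lift}, we see that the trajectory of $\Phi(Y,Z,W)$ is
\[t\mapsto\Phi\bigl(Y^{\exp(-tE)},\,Z^{\exp(tH)},\,W\bigr).\]
The operator $\ad E$ is skew-symmetric on $\qq$, and $\ad H$ is symmetric on $[S,\ll]$. This proves (ii).

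Let $k\in\K_S$. By \eqref{eq:base}, the domain of the chart centered at $\Lambda^{k^{-1}}$ is the part of $\cV_\Lambda$ that lies over a cell around $\K_\Lambda k$. This cell is open and dense in its component of $\K_\Lambda\backslash\K_S$. This proves (iii). By compactness, finitely many of these charts cover $\cV_\Lambda$.

For (iv), it remains to show that the sets $\cV_{\Lambda^{w^{-1}}}$ cover $\cO$ as $w$ runs over representatives of the Weyl group. By \eqref{eq:base},
\[\cV_{\Lambda^{w^{-1}}}=\Pi_\Lambda\bigl(\exp(\qq)\K\times w\cD_{S^{w^{-1}}}\bigr).\]
The set $w\cD_{S^{w^{-1}}}$ is open, is invariant under $e^{tS}$, and contains $\K_Swx_0$. By (B2), for each $x\in\G/\U$ the curve $e^{tS}x$ converges as $t\to\infty$ to a point of some $\K_Swx_0$. Hence these sets cover $\G/\U$, and \eqref{eq:Mostow} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:charts}]
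Apply Proposition \ref{pro:charts} with $S=H$. The Cartan decompositions of $\G_H$ and $\G_\Lambda$ show that $\K_\Lambda\backslash\K_H$ has $r(\cO)$ components. So only (ii) and (iii) remain to be proved.

For (ii), choose $\Lambda$ with $\alpha(H)\ge0$ for all positive roots. Then $Z(t)\to0$ along every trajectory in $\cV_\Lambda$, and $\Lambda$ is Lyapunov stable. The components $\cV^1\ni\Lambda,\ \cV^2,\dots,\cV^r$ of $\cV_\Lambda$ are open and invariant. The recurrent points in $\cV^1$ belong to
\[\cV^1\cap\{Z=0\}=\Pi\bigl(\exp(\qq)\K\times\K_\Lambda\K_H^\circ x_0\bigr),\]
which is closed in $\cO$ by \eqref{eq:Mostow}. They therefore form an open and closed subset of the set of all recurrent points.

Let $\cU\ni\Lambda$ be an open set with a homeomorphism onto a vector space that conjugates the Toda flow to a linear flow. After a translation, $\Lambda$ corresponds to the origin. Since the origin is stable, the center subspace consists of recurrent points, and every forward trajectory has a limit point in it. This subspace is connected, so it corresponds to a subset of $\cV^1$. As $\cV^1$ is open and invariant, we get $\cU\subset\cV^1$. If $r>1$, then $\cU$ is not dense.

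For (iii), take $\Lambda\in\mm\oplus\aa$; such a point is adapted. We have $\K_H=\K_H^\circ\M$, and $\M=\M^\circ\mathrm{F}$ for a finite central subgroup $\mathrm{F}$ of $\M$ \cite[Proposition 7.33 and Theorem 7.53]{Kn}. Since $E\in\mm$, the group $\mathrm{F}$ is contained in $\K_\Lambda$. Hence $\K_H=\K_\Lambda\K_H^\circ$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:nonregular}]
For (i), take $S=H+s\,iE$ with $s\in\R$ generic. A root vanishes on $S$ if and only if it vanishes on $\Lambda$. Centralizers of semisimple elements are connected in the complex group $\G$, so $\G_S=\G_\Lambda$. In Proposition \ref{pro:charts} the variable $W$ is then absent, we have $[S,\ll]=[\Lambda,\ll]$, and the charts are centered at the points of $\cO\cap\hh$. Finally, $Y\mapsto Y-\theta Y$ is an isomorphism $[\Lambda,\ll]\to\qq$ that commutes with $\ad E$.

For (ii), take $\Lambda=S=H$. The variable $W$ is again absent. The set $\mathcal{F}=\Pi(\{e\K\}\times\G/\U)$ is given in each chart by $Y=0$. It meets the chart in the image of the dense set $\{0\}\times\cD_H$ under \eqref{eq:Mostow}.
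\end{proof}

\begin{remark}
One atlas can serve the whole Toda hierarchy $X'=[X,\pi_\kk f(X)]$, where $f:\cO\to\gg$ is any $\G$-equivariant map. Lemma \ref{lem:lift} holds with $e^{tf(\Lambda)}$ in place of $e^{t\Lambda}$, and $f(\Lambda)$ belongs to the center $\mathfrak{c}$ of $\gg_\Lambda$. Conjugate by $\K$ so that $\mathfrak{c}\cap\pp\subset\aa$, and take $S$ generic in $\mathfrak{c}\cap\pp$. Then $\G_\Lambda\subset\G_S$ and $\G_S$ centralizes $\mathfrak{c}\cap\pp$, because centralizers of semisimple elements in the complexification of $\G$ are connected. The proof of Proposition \ref{pro:charts} now gives \eqref{eq:linear}, with $E$ and $H$ replaced by the components of $f(\Lambda)$ in $\kk$ and $\aa$.
\end{remark}

\section{The case of non-semisimple orbits}\label{sec:nonsemisimple}

In this section we show that a nilpotent part prevents linearization at every equilibrium. We then prove Theorem \ref{thm:main} and Corollary \ref{cor:real}.

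\begin{theorem}\label{thm:obstruction}
Let $\cO$ be a non-semisimple orbit and let $X_0\in\cO$ be an equilibrium. There is no homeomorphism from a neighborhood of $X_0$ onto an open subset of a vector space that takes Toda trajectories to trajectories of a linear vector field.
\end{theorem}

\begin{example}
On a non-zero nilpotent orbit in $\sl_2(\R)$, the norm $\varrho$ of the matrix $X$ is constant along trajectories. The angle $\vartheta$ of its kernel satisfies $\vartheta'=\pm\varrho\sin^2\vartheta$. The stable set of an equilibrium is thus locally a half-line, whereas for a linear flow it is a vector space. The last part of the proof extends this observation.
\end{example}

\subsection{Reduction to a simple root}

Let $H\in\aa$, and let $\alpha$ be a simple root of $\gg_H$. We write
\[\nn_H=\nn_\alpha\oplus\nn^\alpha,\qquad\nn_\alpha=\gg_\alpha\oplus\gg_{2\alpha},\]
where $\nn^\alpha$ is the sum of the other positive root spaces of $\gg_H$. Let $\PP_\alpha\subset\G_H$ be the parabolic subgroup that contains $\PP_H$ and has nilradical $\nn^\alpha$. Its identity component contains a representative $s_\alpha\in\K_H$ of the reflection in $\alpha$. The compact set $\PP_\alpha\PP/\PP\subset\G/\PP$ is the union of the base point and the cell $\NN_\alpha s_\alpha\PP/\PP$, where $\NN_\alpha=\exp\nn_\alpha$. It is therefore the one-point compactification of $\NN_\alpha$. The group $\exp\nn^\alpha$ fixes $\PP_\alpha x_0$ pointwise.

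\begin{lemma}\label{lem:good}
Let $\cO$ be non-semisimple. Arbitrarily close to any equilibrium there is an equilibrium $\Pi_\Lambda(p_0,x_0)$, where $\Lambda=E+H+J$ and $p_0$ satisfy the following.
\begin{enumerate}[(a)]
\item $H\in\aa$ and $J\in\nn_H$.
\item For some simple root $\alpha$ of $\gg_H$, the component $J_\alpha$ of $J$ in $\nn_\alpha$ is non-zero.
\item The stabilizer $\mathrm{C}$ of $p_0$ in $\G_\Lambda$ is contained in $\K_H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write the given equilibrium as in Lemma \ref{lem:equilibria}(ii). We claim that there are $g\in\G_H$, arbitrarily close to $e$, such that $J^{g^{-1}}$ lies in $\nn_H$ and satisfies (b).

Suppose not. Then for $g$ near $e$, the condition $J^{g^{-1}}\in\nn_H$ implies $J^{g^{-1}}\in\nn^\alpha$ for every simple $\alpha$. Write the longest element $w_0$ of the Weyl group of $\gg_H$ as a product of reflections in simple roots $\alpha_1,\dots,\alpha_m$. Since $\PP_\alpha$ normalizes $\nn^\alpha$, induction gives
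\[J^{(g_1\cdots g_m)^{-1}}\in\nn_H\]
for all $g_i\in\PP_{\alpha_i}$ close to $e$. By analyticity this holds for all $g_i\in\PP_{\alpha_i}^\circ$, and in particular for $g_i=s_{\alpha_i}$. Hence $J\in\nn_H\cap(\nn_H)^{w_0}=0$, a contradiction.

For $g$ as in the claim, $\Pi_\Lambda(p_0,gx_0)=\Pi_{\Lambda^{g^{-1}}}(g^{-1}p_0,x_0)$ is a nearby equilibrium for which (a) and (b) hold. We rename its data $(\Lambda,p_0)$. The compact subgroup $\mathrm{C}$ of $\G_H=\K_H\U_H$ is conjugated into $\K_H$ by some $u\in\U_H$. Replacing $(\Lambda,p_0)$ by $(\Lambda^u,up_0)$ does not change the equilibrium, and it preserves (a) and (b).
\end{proof}

\subsection{The obstruction to linearization}

\begin{proof}[Proof of Theorem \ref{thm:obstruction}]
Suppose that such a homeomorphism $\varphi$ exists. Up to a translation, it also linearizes the flow around every equilibrium in its domain. We may thus assume that $X_0=\Pi(p_0,x_0)$ is as in Lemma \ref{lem:good}, and that $\varphi(X_0)=0$.

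Let $\cS_\epsilon$ be the set of points whose forward trajectory stays in the closed ball of $\cO$ with center $X_0$ and radius $\epsilon$. Fix $\epsilon_0$ so that the ball of radius $\epsilon_0$ is compact and lies in the domain of $\varphi$. For the linear flow, let $\cE$ be the subspace of vectors with bounded forward trajectory. The flow restricted to $\cE$ is uniformly bounded for $t\ge0$. The vectors whose trajectories tend to $0$ form a subspace, whose non-zero elements have unbounded backward trajectories. These facts have three consequences.
\begin{enumerate}[(L1)]
\item $\varphi(\cS_{\epsilon_0})\subset\cE$. For $0<\epsilon\le\epsilon_0$, the set $\varphi(\cS_\epsilon)$ contains a neighborhood of $0$ in $\cE$.
\item The points of $\cS_{\epsilon_0}$ whose forward trajectories tend to $X_0$ form a closed set.
\item A non-constant trajectory that tends to $X_0$ as $t\to\infty$ cannot stay in the ball of radius $\epsilon_0$ for all $t\in\R$.
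\end{enumerate}

\medskip
\noindent{\bf Case $\dim\nn_\alpha\ge2$.} The quotient $\exp(\R J_\alpha)\backslash\NN_\alpha$ is not compact. Choose $n_j\in\NN_\alpha$ so that the cosets $\exp(\R J_\alpha)n_j$ eventually avoid every compact set, and consider
\[x_j(t)=e^{tJ}n_js_\alpha m_jx_0=e^{tJ_\alpha}n_js_\alpha m_jx_0,\qquad m_j\in\M.\]
The image of $x_j(t)$ in $\G/\PP$ tends to the base point as $t\to\infty$. It also tends to the base point as $j\to\infty$, uniformly in $t\in\R$. Viewed in $\K$, the curve $x_j(t)$ is a bounded semialgebraic function of $t$, because $e^{tJ}$ is polynomial in $t$ and the Iwasawa projection is semialgebraic. Hence it has a limit as $t\to\infty$. This limit lies in $\M x_0$, and we choose $m_j$ so that it is $x_0$.

The element $e^{tE}\in\G_\Lambda$ fixes $p_0$, and $e^{tH}$ fixes $\G_Hx_0$ pointwise. By Lemmas \ref{lem:lift} and \ref{lem:equilibria}, the curve $X_j(t)=\Pi(p_0,x_j(t))$ is a non-constant Toda trajectory. It tends to $X_0$ as $t\to\infty$. As $j\to\infty$, it approaches the compact set $\Pi(p_0,\M x_0)$ uniformly in $t$, and this set consists of equilibria.

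By (L3) there is a last time $t_j$ at which $X_j$ is at distance $\epsilon_0$ from $X_0$. The points $X_j(t_j)$ belong to the closed set in (L2), and they accumulate at an equilibrium different from $X_0$. This is impossible.

\medskip
\noindent{\bf Case $\dim\nn_\alpha=1$.} We shall construct maps close to the identity that push $\cS_\epsilon$ into $\cS_{\epsilon_0}$ and omit the value $X_0$. This will contradict (L1).

Complete $J_\alpha$ to an $\sl_2$-triple with $h\in\aa$ and $J_{-\alpha}\in\gg_{-\alpha}$, and put $\ell(\xi)=\exp(\xi J_{-\alpha})$. Let $Q\in\uu_H$ have components $Q_\aa$ in $\aa$ and $\nu J_\alpha$ in $\nn_\alpha$. A computation in $\mathrm{SL}_2(\R)$ shows that the vector field of $Q$ on $\G/\U$ is tangent to the curve $\ell(\xi)x_0$, where it is given by
\begin{equation}\label{eq:Riccati}
\xi'=-\alpha(Q_\aa)\,\xi-\nu\,\xi^2.
\end{equation}
Take for $s_\alpha$ the image of $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. The same computation shows that, for $Q\in\nn_H$ and $\nu,s>0$,
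\begin{equation}\label{eq:escape}
e^{tQ}\ell(-s)x_0=s_\alpha x_0\qquad\text{at }t=1/(\nu s).
\end{equation}

The compact set $\cZ=\mathrm{C}x_0$ consists of those $x$ with $\Pi(p_0,x)=X_0$. It is fixed pointwise by $e^{tJ}$, so $s_\alpha x_0\notin\cZ$. Since $\G/\U$ is compact, if $p_j\to p_0$ then
\begin{equation}\label{eq:near}
\Pi(p_j,x_j)\to X_0\iff\dist(x_j,\cZ)\to0.
\end{equation}
Choose a continuous local section $X\mapsto(p_X,x_X)$ of $\Pi$ through $(p_0,x_0)$. In what follows, $o(1)$ denotes a quantity that tends to zero as $\epsilon,s\to0^+$, uniformly in $X\in\cS_\epsilon$ and $t\ge0$.

\emph{Step 1: the points of $\cS_\epsilon$.} By \eqref{eq:near}, $\dist(e^{t\Lambda}x_X,\cZ)=o(1)$. On the Lie algebra of $\NN_H^-$, the eigenvalues of $\ad\Lambda$ have negative real part. So if $x\in\NN_H^-\K_Hwx_0$, then $e^{t\Lambda}x$ approaches $\K_Hwx_0$ as $t\to\infty$. Since $\cZ\subset\K_Hx_0$, (B2) implies that $x_X\in\NN_H^-\K_Hx_0$ when $\epsilon$ is small.

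This set is a semialgebraic orbit of the group $\NN_H^-\G_H$, hence an embedded submanifold. The natural map from $\NN_H^-\times\K_H$ onto it is a submersion. We can therefore write
\[x_X=n_Xk_Xx_0,\qquad n_X\in\NN_H^-,\quad k_X\in\K_H,\]
where $n_X$ and $k_X$ are continuous in $X\in\cS_\epsilon$ and are $o(1)$-close to $e$. The conjugate $n(t)=e^{t\Lambda}n_Xe^{-t\Lambda}$ is also $o(1)$-close to $e$. Factor $e^{tJ}k_X=k(t)u(t)$ in $\K_H\U_H$. Then $e^{t\Lambda}x_X=n(t)e^{tE}k(t)x_0$. As $e^{tE}\in\mathrm{C}\subset\K_H$, we deduce
\begin{equation}\label{eq:k}
\dist(k(t),\mathrm{C})=o(1).
\end{equation}

\emph{Step 2: a deformation of $\cS_\epsilon$.} For $s>0$ define
\[T_s:\cS_\epsilon\to\cO,\qquad T_sX=\Pi(p_X,\,n_Xk_X\ell(s)x_0).\]
The group $\mathrm{C}$ centralizes $J$. Hence \eqref{eq:k} gives
\[u'u^{-1}=\pi_\uu\bigl(J^{k(t)^{-1}}\bigr)=J+o(1),\qquad u(0)=e.\]
By \eqref{eq:Riccati} we have $u(t)\ell(s)x_0=\ell(\xi(t))x_0$, where
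\[\xi'=o(1)\,\xi-(1+o(1))\,\xi^2,\qquad\xi(0)=s.\]
The solution stays positive, and it decreases whenever it exceeds a threshold of size $o(1)$. So it exists for all $t\ge0$, and $\xi(t)=o(1)$. The trajectory of $T_sX$ is
\[\Pi\bigl(p_X,\ n(t)e^{tE}k(t)\ell(\xi(t))x_0\bigr).\]
By \eqref{eq:near} and \eqref{eq:k} it is $o(1)$-close to $X_0$. Thus $T_s(\cS_\epsilon)\subset\cS_{\epsilon_0}$ for small $\epsilon$ and $s$.

\emph{Step 3: $X_0\notin T_s(\cS_\epsilon)$ for small $\epsilon$ and $s$.} Suppose that $T_sX=X_0$, and let $g=k_X\ell(s)\in\G_H$. By Lemma \ref{lem:equilibria}, the point $n_Xgx_0$ is fixed by $e^{tH}$ and by $e^{tJ}$. Applying $e^{tH}$ and letting $t\to\infty$ shows that this point is $gx_0$. So the nilpotent element $Q=J^{g^{-1}}$ lies in $\uu_H$, and hence in $\nn_H$. It equals $J+o(1)$, so its coefficient $\nu$ is positive. By \eqref{eq:escape}, the curve
\[k(t)x_0=e^{tJ}k_Xx_0=g\,e^{tQ}\ell(-s)x_0\]
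passes through $gs_\alpha x_0$ at a positive time. Since $g$ is $o(1)$-close to $e$ and $s_\alpha x_0\notin\cZ$, this contradicts \eqref{eq:k}.

\emph{Step 4: conclusion.} Fix a small $\epsilon$. By (L1) there is a closed ball $D\subset\cE$, centered at $0$, with $D\subset\varphi(\cS_\epsilon)$. By (L1) and Step 2, the map $\varphi\circ T_s\circ\varphi^{-1}$ sends $D$ continuously into $\cE$, and it converges uniformly to the inclusion as $s\to0$. For small $s$, the map $v\mapsto v-\varphi(T_s(\varphi^{-1}(v)))$ therefore sends $D$ into $D$. By Brouwer's theorem it has a fixed point. This is a point of $\varphi(\cS_\epsilon)$ whose preimage $X$ satisfies $T_sX=X_0$, contrary to Step 3.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Theorem \ref{thm:charts} shows that (i) implies (ii). Every orbit contains an equilibrium by Lemma \ref{lem:equilibria}, so (ii) implies (iii). Theorem \ref{thm:obstruction} shows that (iii) implies (i).
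\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:real}]
The first assertion is a case of Theorem \ref{thm:main}. For the second we may compute centralizers in $\mathrm{SL}_n(\R)$. The eigenspaces $V_a$ of $H$ are indexed by the real parts $a$ of the eigenvalues of $\Lambda$. The components of $\G_H$ are labeled by the signs of the determinants on the spaces $V_a$, subject to the condition that their product be $1$.

An invertible operator on $V_a$ that commutes with $\Lambda$ can have negative determinant if and only if $a$ is an eigenvalue of $\Lambda$. Let $p$ be the number of distinct real eigenvalues. Then $\G_H$ has $2^{m+p-1}$ components, and $\G_\Lambda$ meets $2^{\max(p-1,0)}$ of them. The quotient of these two numbers is $r(\cO)$.
\end{proof}

\end{document}
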